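\documentclass[aps,twocolumn,prd]{revtex4}
\usepackage{amsmath}
\usepackage{bm}

\begin{document}

\title{The first power corrections to the hyperfine relations of doubly heavy diquark--anti-quark symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For very heavy quarks, the hyperfine splitting of a doubly heavy baryon is $3/4$ that of the corresponding heavy meson. Corrections from the size of the diquark have been taken to be quadratic in its radius, and it has been argued that no correction of relative order $\Lambda_{QCD}/m_Q$ exists. We show that both expectations fail, and we compute the complete correction of relative order $\Lambda_{QCD}/m_Q$ through $O(\alpha_s)$. It consists of a recoil term and of a term, due to two-gluon exchange, which is linear in the diquark radius. Both are fixed by properties of heavy mesons. Rough estimates indicate that the linear term lowers the $\Xi_{bb}$ splitting by $20$--$30\%$, and that for charm it is large even if confinement shrinks the diquark to half a fermi.
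\end{abstract}

\maketitle

\section{Introduction}

Two sufficiently heavy quarks in a color $\bm{\bar 3}$ bind into a diquark which light quarks and gluons cannot tell from a heavy anti-quark. Savage and Wise \cite{savage} used this doubly heavy diquark--anti-quark (DHDA) symmetry to relate the hyperfine splitting $\Delta_\Xi=m_{\Xi^*_{QQ}}-m_{\Xi_{QQ}}$ of a doubly heavy baryon to the splitting $\Delta_P=m_{P^*}-m_P$ of a heavy meson. With the normalization of refs.~\cite{ebert,bvr,fleming}, the relation is
\begin{equation}\label{eq:sw}
\Delta_\Xi=\tfrac34\,\Delta_P .
\end{equation}
Its usefulness depends on how quickly the corrections fall as the heavy quark mass $m$ grows.

The question has become a practical one since the LHCb Collaboration observed the $\Xi_{cc}^{++}$ \cite{lhcb}, and Eq.~(\ref{eq:sw}) is in current use for predicting further states \cite{nowak}. Lattice QCD gives $\Delta_\Xi/\Delta_P=0.58(6)$ for charm and $0.76(17)$ for bottom \cite{brown}.

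The domain of validity of the symmetry was examined by Cohen and Hohler \cite{ch}. From the form factor of the diquark they estimated that a diquark of size $r$ breaks the symmetry at relative order $r^2\Lambda^2\sim\Lambda^2/(m\alpha_s)^2$, where $\Lambda$ is a hadronic scale. They concluded that a coulombic $cc$ diquark is too large, and left open the possibility that confinement makes it small enough. They also called for an expansion combining non-relativistic QCD (NRQCD) with heavy quark effective theory (HQET).

Later work has retained the quadratic law. An and Wise \cite{anwise} matched onto an HQET for the diquark and computed the spin-independent term of order $r^2$. Soto and Tarr\'us Castell\`a \cite{soto1,soto2} built a Born--Oppenheimer effective theory whose spin-dependent potentials are expanded at short distance in powers of $r^2$. Finite-size effects on masses have also been studied in a constituent model \cite{yang}.

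The closest work to ours concerns Eq.~(\ref{eq:sw}) itself. Brambilla, Vairo and R\"osch \cite{bvr} showed in potential NRQCD (pNRQCD) that it has no $O(\alpha_s)$ correction. Their error estimate allowed for terms of relative order $\Lambda/m$, which they did not compute. Mehen and Mohapatra \cite{mm} computed an $O(\alpha_s^2)$ correction of $1$--$3\%$. They also argued that the $\Lambda/m$ terms are absent, so that power corrections begin at $\Lambda^2/m^2$.

This paper computes the $\Lambda/m$ terms. Write the HQET expansion of the meson splitting as $\Delta_P=c_Fa/m+b/m^2+\dots$, where $c_F$ is the usual chromomagnetic coefficient. We will show that
\begin{equation}\label{eq:main}
\begin{split}
\Delta_\Xi={}&\frac34\,\eta\,\Delta_P-\frac{3b}{8m^2}
-\frac{8\pi}{27}\,\alpha_s^2c_F\frac{\langle r\rangle}{m}F^2\mathcal B\\
&+O\!\left(\frac{\alpha_s^2\Lambda^3}{m^2}\right)
+O\!\left(\frac{\Lambda^4}{\alpha_s^2m^3}\right).
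\end{split}
\end{equation}
Here $\eta=1+O(\alpha_s^2)$ is the purely perturbative factor and $\langle r\rangle=9/(2\alpha_sm)$ is the mean distance between the heavy quarks. The constant $F$ is the static limit of $f_P\sqrt{m_P}$, and $\mathcal B\approx1$ is a combination of the bag parameters that govern heavy meson lifetimes. The third term is linear in the size of the diquark. At large mass it exceeds the form factor correction of ref.~\cite{ch}, which belongs to the last error term.

The mechanism of the linear term is borrowed from atomic physics. It is the colored version of the Zemach correction in hydrogen \cite{zemach} and, more closely, of the Bohr--Low correction in deuterium \cite{low}. To our knowledge it has not been considered for doubly heavy hadrons.

The paper has two main sections. The first derives Eq.~(\ref{eq:main}), and its generalization to other doubly heavy hadrons, by perturbative matching and power counting. No model of the light degrees of freedom is needed for this. The second turns to physical quark masses, where we can offer only estimates.

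\section{Corrections to DHDA symmetry in the large mass limit}

We assume the hierarchy
\begin{equation}\label{eq:scales}
m\gg mv\gg mv^2\gg\Lambda,\qquad v\sim\alpha_s .
\end{equation}
The two heavy quarks have the same flavor. Their positions, spins and color generators are $\bm x_h$, $\bm S_h$ and $T_h^a$, with $h=1,2$. We write $\bm r=\bm x_1-\bm x_2$, $\bm S=\bm S_1+\bm S_2$ and $T^a=T_1^a+T_2^a$. Between $\bm{\bar3}$ states each $T_h^a$ acts as $T^a/2$.

The ground state in the potential $-2\alpha_s/3r$ is an $S$ wave of spin one with Bohr radius $3/(\alpha_sm)$. Its mean radius and mass are
\begin{equation}\label{eq:coul}
\langle r\rangle=\frac{9}{2\alpha_sm}[1+O(\alpha_s)],\quad
M=2m[1+O(\alpha_s^2)].
\end{equation}
We use minimal subtraction at $\mu\sim mv$. In error terms, $\Lambda^n$ stands for a matrix element of dimension $n$ renormalized at this scale, and factors of $\ln v$ are not shown.

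\subsection{The combined expansion}

Integrating out the scales $m$, $mv$ and $mv^2$ in turn leads from QCD through NRQCD and pNRQCD to an HQET for the ground state diquark. The diquark and the anti-quark are then both point sources of color $\bm{\bar3}$. They share the static Hamiltonian $H_0$, and differ in their spin and in the coefficients of the subleading operators. In statements that apply to both, $M$, $\bm S$ and $T^a$ refer to whichever source is present.

Let us list the operators linear in $\bm S$ up to dimension six. Those without light quarks are strings of covariant derivatives. A $D_0$ at either end of a string can be removed by a field redefinition, and parity requires an even number of spatial derivatives. Only $D_iD_j$ and $D_iD_0D_j$ remain. Contracted with $\epsilon^{ijk}S^k$, they give the chromomagnetic and spin-orbit operators.

Among light quark bilinears, those which flip chirality come with a light quark mass and count as dimension seven. The only other pseudovector is the axial current $q^\dagger\bm\Sigma q=\bar q\bm\gamma\gamma_5q$, summed over light flavors. It can be a color singlet or an octet. Thus
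\begin{equation}\label{eq:H}
\begin{split}
H={}&H_0+\frac{K+\kappa\,\bm S\cdot\bm G}{M}
+\frac{2\kappa-1}{M^2}\,\bm S\cdot\bm O\\
&+\bm S\cdot q^\dagger\bm\Sigma\,(z_1+z_8\tau)\,q+\dots ,
\end{split}
\end{equation}
where all fields are evaluated at the source and
\begin{gather*}
K=\tfrac12\bm\pi^2,\qquad \bm G=-g\bm B,\qquad \tau=t^aT^a,\\
\bm O=\tfrac14(\bm\pi\times g\bm E-g\bm E\times\bm\pi).
\end{gather*}
Here $\bm\pi=-i\bm D$, and $t^a$ acts on the light quark. The dots denote dimension-six operators of rank zero or two in $\bm S$, and operators of higher dimension. Poincar\'e invariance fixes the kinetic term and the spin-orbit coefficient $2\kappa-1$ for a source of any spin, whether elementary or composite \cite{rpi}.

For the anti-quark, $M=m$ and $\kappa=c_F$. A single gluon vertex on a light quark line produces only the vector current. The axial current therefore requires two gluons, and $z_{1,8}=O(\alpha_s^2/m^2)$.

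For the diquark we take from ref.~\cite{bvr} the result
\begin{equation}\label{eq:kappa}
\frac{\kappa}{M}=\eta\,\frac{c_F}{2m},\qquad \eta=1+O(\alpha_s^2).
\end{equation}
As a matching coefficient, $\eta$ does not depend on the state of the light degrees of freedom. Equations~(\ref{eq:coul}) and (\ref{eq:kappa}) give $\kappa=c_F[1+O(\alpha_s^2)]$. The only coefficients still unknown are the $z_{1,8}$ of the diquark.

\subsection{Recoil}

Consider an isolated level of $H_0$, of energy $E_0$, in which the light degrees of freedom have angular momentum $\bm j$. For a hadron at rest, the mass operator on this multiplet can be decomposed by its rank in $\bm S$. The rank-one part has the form $A\,\bm S\cdot\bm j$, which defines the hyperfine constant $A$.

Let $P$ project on the multiplet and let $R=(1-P)/(E_0-H_0)$. The Wigner--Eckart theorem defines four constants:
\begin{equation}
\begin{split}
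P\bm GP&=a\,\bm j,\\
P(KR\bm G+\bm GRK)P&=b_1\,\bm j,\\
\tfrac i2\epsilon^{ikl}PG^iRG^kP&=b_2\,j^l,\\
P\bm OP&=b_3\,\bm j .
\end{split}
\end{equation}
Up to normalization they are the spin-dependent parameters of the HQET mass formula \cite{bsuv}. They belong to the static theory, so they are common to the two sources.

We now apply degenerate perturbation theory to Eq.~(\ref{eq:H}) through second order. In the double insertion of $\bm S\cdot\bm G$ we use
\[
S^iS^k=\tfrac12\{S^i,S^k\}+\tfrac i2\epsilon^{ikl}S^l .
\]
The anticommutator contains only ranks zero and two. Hence, for any spin of the source,
\begin{equation}\label{eq:A}
A=\frac{\kappa a}{M}
+\frac{\kappa b_1+\kappa^2b_2+(2\kappa-1)b_3}{M^2}+A_z ,
\end{equation}
where $A_z$ is the contribution of $z_{1,8}$.

Define $b=c_Fb_1+c_F^2b_2+(2c_F-1)b_3$. Up to $O(\alpha_s^2\Lambda^3/m^2)$ and higher powers of $\Lambda$, Eq.~(\ref{eq:A}) gives
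\begin{equation}\label{eq:AA}
\begin{split}
A_{\bar Q}&=\frac{c_Fa}{m}+\frac{b}{m^2},\\
A_{QQ}&=\eta\,\frac{c_Fa}{2m}+\frac{b}{4m^2}+A_z .
\end{split}
\end{equation}
The leading terms are in the ratio $1/2$, which yields Eq.~(\ref{eq:sw}). The next terms are in the ratio $1/4$, and so they violate it.

The spin-orbit part can be checked at tree level. Each quark carries half of the color of the diquark and half of its momentum. The sum of the two NRQCD spin-orbit terms is therefore $(2c_F-1)\bm S\cdot\bm O/4m^2$, in agreement with Eq.~(\ref{eq:H}). The coefficient in Eq.~(22) of ref.~\cite{mm} is twice as large, and $b_1$ and $b_2$ are not considered there. This accounts for the different conclusion about recoil.

\subsection{Two-gluon exchange}

Next we compute $z_{1,8}$ for the diquark, beginning with the scale $mv\sim1/r$. In the matching of NRQCD onto pNRQCD one expands about static quarks in powers of $1/m$. A four-quark operator of dimension six then has a coefficient of the form $\sum_p f_p\,r^{2-p}/m^p$, with dimensionless $f_p$. Dependence on the heavy spin requires $p\ge1$, and the axial current requires $f_p=O(\alpha_s^2)$. The terms with $p\geq2$, which include those inherited from the scale $m$, are $O(\alpha_s^2/m^2)$ or smaller. The term with $p=1$ is of order $\alpha_s^2r/m\sim\alpha_s/m^2$, and must be kept.

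A graph can depend on $r$ only if it touches both heavy quarks. At order $g^4$, with two vertices on the light line, this leaves one possibility. The light quark exchanges one gluon with the chromomagnetic moment of one heavy quark, and a second gluon with the color charge of the other. There is no room for a three-gluon vertex.

Each heavy line has a single vertex and $[T_1^a,T_2^b]=0$. The graph is therefore the second Born term for a Dirac particle in a static external field. The perturbation is $W=U-\bm\alpha\cdot\bm V$. If quark 2 supplies the charge and quark 1 the moment, its Fourier components are
\begin{equation}\label{eq:fields}
\begin{split}
U(\bm k)&=\frac{g^2}{k^2}\,t\!\cdot\!T_2\;e^{-i\bm k\cdot\bm x_2},\\
\bm V(\bm k)&=\frac{g^2}{k^2}\,t\!\cdot\!T_1\;\frac{c_F}{m}\,
i\bm k\times\bm S_1\;e^{-i\bm k\cdot\bm x_1}.
\end{split}
\end{equation}

The operator we want has no derivatives, so we may set the mass, energy and momentum of the external light quark to zero. Its propagator is then $-\bm\alpha\cdot\bm k/k^2$. With $\int_k=\int d^3k/(2\pi)^3$, the cross terms of the Born amplitude are
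\begin{equation}
\begin{split}
\mathcal M=\int_k\frac1{k^2}\big[\,&U(-\bm k)\;\bm\alpha\!\cdot\!\bm k\;\,
\bm\alpha\!\cdot\!\bm V(\bm k)\\
&+\bm\alpha\!\cdot\!\bm V(-\bm k)\;\bm\alpha\!\cdot\!\bm k\;U(\bm k)\big].
\end{split}
\end{equation}
Send $\bm k\to-\bm k$ in the second term, and use $\alpha^i\alpha^j=\delta^{ij}+i\epsilon^{ijl}\Sigma^l$ and $\bm k\cdot\bm V=0$. This gives
\begin{equation}\label{eq:M}
\begin{split}
\mathcal M&=\int_k\frac1{k^2}\,\bm\Sigma\cdot
\{U(-\bm k),\,i\bm k\times\bm V(\bm k)\}\\
&=\frac{g^4c_F}{m}\,C\,S_1^i\Sigma^j
\int_k\frac{\delta^{ij}-\hat k^i\hat k^j}{k^4}\cos(\bm k\cdot\bm r),
\end{split}
\end{equation}
with the color factor
\begin{equation}
C=T_1^aT_2^b\{t^a,t^b\}.
\end{equation}

The integral has an infrared divergence which does not depend on $r$. To interpret it, set $r=0$ and add the graphs in which both gluons end on quark 1. In the $\bm{\bar3}$ the color factors sum to $\frac12T^aT^b\{t^a,t^b\}$, which is the factor for a point source with half the chromomagnetic moment. The low energy theory already contains that amplitude. Matching thus replaces the cosine by $\cos(\bm k\cdot\bm r)-1$, as dimensional regularization does automatically.

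The subtracted integral converges. Since $\int_0^\infty dk\,(1-\cos kx)/k^2=\pi|x|/2$, it equals
\begin{equation}
-\frac{r}{4\pi}\int\!\frac{d\Omega_k}{4\pi}\,|\hat{\bm k}\cdot\hat{\bm r}|\,
(\delta^{ij}-\hat k^i\hat k^j)
=-\frac{r}{32\pi}(3\delta^{ij}-\hat r^i\hat r^j).
\end{equation}
Adding the graph with the heavy quarks interchanged, we obtain a new term in the pNRQCD Hamiltonian:
\begin{equation}\label{eq:HZ}
H_z=-\frac{\pi\alpha_s^2c_F}{2m}\;r\,(3\delta^{ij}-\hat r^i\hat r^j)\,
S^i\;q^\dagger\Sigma^jC\,q .
\end{equation}
It is not analytic in $\bm r$, so it cannot be found by multipole expanding the gluon field.

To evaluate $C$, note that $t\cdot T_h$ has eigenvalues $-\frac23$ and $\frac13$, so that $(t\cdot T_h)^2=\frac29-\frac13\,t\cdot T_h$. Then
\[
C=\tau^2-\sum_h(t\cdot T_h)^2=\tau^2+\tfrac13\tau-\tfrac49 .
\]
On $\bm{\bar3}\otimes\bm3$ one has $\tau=-\frac43$ in the singlet and $\tau=\frac16$ in the octet. In terms of the projectors $\Pi_1$ and $\Pi_8$ on these channels,
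\begin{equation}\label{eq:C}
C=\tfrac89\,\Pi_1-\tfrac{13}{36}\,\Pi_8=-\tfrac29-\tfrac56\,\tau .
\end{equation}
Averaging Eq.~(\ref{eq:HZ}) over the $S$ wave gives
\begin{equation}\label{eq:z}
z_1+z_8\tau=-\frac{4\pi}{3}\,\alpha_s^2c_F\frac{\langle r\rangle}{m}\,C .
\end{equation}

The sign and normalization can be tested on neutral muonic helium, where an electron orbits a small coulombic $\mu\,{}^4\mathrm{He}$ core. For an electron at rest the propagator gains the term $-(1+\beta)m_e/k^2$. Its contribution to $\mathcal M$ is odd in $\bm\alpha$ and drops out. Equation~(\ref{eq:z}) then applies with $\alpha_s\to\alpha$, $c_F\bm S/m\to\bm S_\mu/m_\mu$ and $C\to2\times1\times(-2)$. The Fermi interaction has the same form, with coefficient $-4\pi\alpha/(3m_\mu m_e)$. Since $\langle r\rangle=3/(4\alpha m_\mu)$, the relative correction is
\[
-4\alpha m_e\langle r\rangle=-3m_e/m_\mu .
\]
This is the result that Lakdawala and Mohr \cite{mohr} obtained from three-body perturbation theory, including the sum over excited states of the core.

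\subsection{Diquark excitations}

It remains to show that the scale $mv^2$ adds nothing of the same order as Eq.~(\ref{eq:z}). A graph in which the pair stays in its ground state is reproduced by the diquark HQET. Any other graph contains at least two transition vertices.

The vertices are listed in ref.~\cite{bvr}. The largest is the chromoelectric dipole $\frac12\bm r\cdot g\bm E^a(T_1-T_2)^a$. Two of these give a factor $r^2$, but they do not involve the spin. Neither do the Coulomb potential and the coupling of $A_0$ to the total color, which may be inserted freely. At energies of order $mv^2$, every other insertion, and every replacement of a dipole by another vertex, costs at least a factor $v$.

Only one spin-dependent change costs a single power of $v$. It is the replacement of one dipole by the chromomagnetic vertex, whose size is $1/m\sim vr$. That vertex is independent of $\bm r$. The resulting amplitude is odd under $\bm r\to-\bm r$, and its ground state expectation value vanishes. Spin-dependent potentials, spin-dependent corrections to the dipole vertex, and additional chromomagnetic insertions each cost $v^2$.

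Spin-dependent coefficients generated at this scale therefore carry a factor $r^2v^2\sim1/m^2$, with any remaining dimensions supplied by $mv^2$. For $z_{1,8}$ the two gluons attached to the light line bring a further $\alpha_s^2$. The contribution is $O(\alpha_s^2/m^2)$, and Eq.~(\ref{eq:z}) is complete at order $\alpha_s/m^2$.

The same counting controls the next power of $\Lambda$. At dimension seven, spin-dependent coefficients are at most of order $r^2/m$ from the scale $mv$, and $1/(m^3v^2)$ from the scale $mv^2$. The spin-independent $r^2$ operator of ref.~\cite{anwise} affects $A$ only in combination with a chromomagnetic insertion, again at order $r^2/m$. All of these contribute $O(\Lambda^4/\alpha_s^2m^3)$.

This does not mean that the diquark stays unexcited in Eq.~(\ref{eq:HZ}). The two gluons arrive within a time of order $r$, which is short compared with the orbital period, and all intermediate states of the pair contribute. Inserting the projector on the $\bm{\bar3}$ between $T_1^a$ and $T_2^b$ turns $C$ into $\frac12\tau^2+\frac38\tau$. In the singlet channel this is $\frac7{18}$, so more than half of the full value $\frac89$ comes from color sextet states. A rigid diquark with a form factor would give the wrong coefficient however heavy the quarks are.

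\subsection{Mass relations}

Define one more constant of the static theory by
\begin{equation}\label{eq:n}
P\,q^\dagger\bm\Sigma\,C\,q\,P=2n\,\bm j .
\end{equation}
Equations~(\ref{eq:AA}) and (\ref{eq:z}) then give our general result,
\begin{equation}\label{eq:general}
A_{QQ}=\frac\eta2A_{\bar Q}-\frac{b}{4m^2}
-\frac{8\pi}{3}\,\alpha_s^2c_F\frac{\langle r\rangle}{m}\,n ,
\end{equation}
with the errors shown in Eq.~(\ref{eq:main}). By Eq.~(\ref{eq:coul}) the last term equals $-12\pi\alpha_sc_Fn/m^2$. Both $b$ and $n$ are matrix elements in the singly heavy partner. Since $\eta$ is universal, the difference between the ratios $A_{QQ}/A_{\bar Q}$ of two multiplets is a pure power correction.

For the ground state meson, $n$ is already known in another guise. The theory of heavy meson lifetimes uses the HQET operators \cite{klr}
\begin{equation}
\begin{split}
Q_1&=\bar h\gamma_\mu(1-\gamma_5)q\;\bar q\gamma^\mu(1-\gamma_5)h,\\
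Q_2&=\bar h(1-\gamma_5)q\;\bar q(1+\gamma_5)h,
\end{split}
\end{equation}
and their partners $Q_1'$, $Q_2'$ with a color generator in each bilinear. We sum these over light flavors. In a pseudoscalar state of unit norm, the bag parameters are defined by $\langle Q_i\rangle=\frac12F^2B_i$ and $\langle Q_i'\rangle=\frac12F^2\epsilon_i$. By charge conjugation it is immaterial whether the meson contains $Q$ or $\bar Q$.

Let $\xi$ be the two-component heavy field and $\chi$ the left-handed light field. Then $Q_2=2(\xi^\dagger\chi)(\chi^\dagger\xi)$ and $Q_1=Q_2-2(\xi^\dagger\bm\sigma\chi)\cdot(\chi^\dagger\bm\sigma\xi)$. The Fierz identity for Pauli matrices gives
\begin{equation}
Q_1+2Q_2=-4\,(\xi_\alpha^\dagger\bm\sigma\xi_\beta)\cdot
(\chi_\beta^\dagger\bm\sigma\chi_\alpha),
\end{equation}
where $\alpha$ and $\beta$ are color indices. In the meson channel this color structure is $3\Pi_1$. For the primed operators it is $\frac12\Pi_8$.

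Define $n_1$ and $n_8$ as in Eq.~(\ref{eq:n}), with $C$ replaced by $\Pi_1$ and $\Pi_8$. By parity, the left-handed field supplies half of the axial current. In the pseudoscalar, $2\bm\sigma\cdot\bm j=-3$. Therefore
\[
\langle Q_1+2Q_2\rangle=18\,n_1,\qquad
\langle Q_1'+2Q_2'\rangle=3\,n_8 .
\]
With Eq.~(\ref{eq:C}) we find
\begin{equation}\label{eq:bag}
n=\frac{2}{27}F^2\mathcal B,\quad
\mathcal B=\frac{B_1+2B_2}{3}-\frac{13}{16}(\epsilon_1+2\epsilon_2).
\end{equation}
No factorization assumption has been made. For $j=\frac12$ one has $\Delta_P=A_{\bar Q}$ and $\Delta_\Xi=\frac32A_{QQ}$, so Eqs.~(\ref{eq:general}) and (\ref{eq:bag}) establish Eq.~(\ref{eq:main}).

Equation~(\ref{eq:general}) also applies to the $j=1$ tetraquarks $QQ\bar q\bar q$ which are the partners of $\Sigma_Q$ and $\Sigma_Q^*$, provided that widths are neglected. Their masses $M_J$, with $J=0,1,2$, obey
\begin{equation}\label{eq:tetra}
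\begin{split}
\frac{5M_2-3M_1-2M_0}{4}={}&\eta\,(m_{\Sigma_Q^*}-m_{\Sigma_Q})
-\frac{3b_\Sigma}{4m^2}\\
&-8\pi\alpha_s^2c_F\frac{\langle r\rangle}{m}\,n_\Sigma .
\end{split}
\end{equation}
The left side is $3A_{QQ}$, since the rank-zero and rank-two terms cancel in this combination. (The leading term is half of that implied by the tetraquark relations of ref.~\cite{ch}.)

The valence picture suggests the sign of $n_\Sigma$. The axial current is even under charge conjugation, so on a light anti-quark $C$ acts as $-\frac29+\frac56\,\bar t\cdot T$. Each anti-quark forms a $\bm3$ with the diquark, which gives $\bar t\cdot T=-\frac23$ and $C=-\frac79$. In this picture the size of the diquark raises the tetraquark splittings, whereas it lowers the baryon splitting.

Finally, Eq.~(\ref{eq:HZ}) holds at fixed $\bm r$, and so it modifies the Born--Oppenheimer potentials. In the notation of ref.~\cite{soto2}, the heavy spin enters through
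\[
\frac1m\Big[V^{s1}\,\bm S\cdot\bm j
+V^{s2}\,S^i\big(\hat r^i\hat r^k-\tfrac13\delta^{ik}\big)j^k\Big].
\]
The short-distance expansions given there must be supplemented by
\begin{equation}\label{eq:bo}
\delta V^{s1}=-\tfrac{8\pi}{3}\,\alpha_s^2c_F\,n\,r,\qquad
\delta V^{s2}=\pi\alpha_s^2c_F\,n\,r .
\end{equation}
The ratio of these two terms is $-\frac83$, whatever the value of $n$.

\section{The corrections and the physical world}

Neither charm nor bottom satisfies Eq.~(\ref{eq:scales}) well, and the scale at which $\alpha_s$ enters is low. The numbers in this section indicate sizes and signs. They are not precision predictions.

From ref.~\cite{soto2} we take $m_c=1.39$~GeV and $m_b=4.75$~GeV. The same reference gives $m\Delta_P/c_F=0.176$~GeV$^2$ for charm and $0.244$~GeV$^2$ for bottom at $\mu=1$~GeV, corresponding to $c_F=1.12$ and $0.87$. If we neglect the flavor dependence of $b/c_F$, these values imply
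\[
a\approx0.27~\text{GeV}^2,\qquad b/c_F\approx-0.13~\text{GeV}^3 .
\]
The second number is sensitive to higher orders in $c_F$ \cite{grozin}.

HQET sum rules give $B_1=1.003$, $B_2=0.998$, $\epsilon_1=-0.017$ and $\epsilon_2=0.000$ for the valence flavor, with errors of about $0.03$ or less \cite{klr}. Neglecting the other flavors, we obtain $\mathcal B=1.0\pm0.1$. We set $F^2\approx f_B^2m_B\approx0.19$~GeV$^3$ and ignore its running. Following ref.~\cite{mm}, we use $\alpha_s=0.35$ for bottom and $0.52$ for charm.

The linear term multiplies the leading splitting $3c_Fa/4m$ by $1-\langle r\rangle/\ell$, where
\begin{equation}\label{eq:ell}
\ell=\frac{81\,a}{32\pi\alpha_s^2F^2\mathcal B}
\approx\frac{0.23~\text{fm}}{\alpha_s^2}.
\end{equation}
For the hyperfine interaction to see a point-like diquark it is thus necessary that $\langle r\rangle\ll\ell$. Unlike the form factor criterion, this condition contains no unspecified hadronic scale.

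\subsection{Case I: Bottom}

For bottom, Eq.~(\ref{eq:sw}) gives $34$~MeV and the recoil term adds about $2$~MeV. The coulombic radius is $\langle r\rangle=0.53$~fm, while $\ell\approx1.9$~fm. The linear term is then about $-11$~MeV. Confinement should make the diquark smaller. With an illustrative radius of $0.3$~fm the linear term would be about $-6$~MeV.

These values suggest a $\Xi_{bb}$ splitting of $25$--$30$~MeV, or $\Delta_\Xi/\Delta_P\approx0.55$--$0.66$. The lattice value $0.76(17)$ is not precise enough to test this. The linear term is more than ten times the perturbative correction found in ref.~\cite{mm}.

\subsection{Case II: Charm}

For charm, $\ell\approx0.85$~fm. The coulombic radius of $1.2$~fm exceeds this, which supports the conclusion of ref.~\cite{ch} that the Coulomb force alone cannot produce the symmetry.

That reference also found that a linear potential reduces the diquark to about $0.5$~fm, and suggested that this might suffice. Using such a radius in Eq.~(\ref{eq:main}) is an extrapolation, but it shows the size of the effect that has been omitted. One finds $\langle r\rangle/\ell\approx0.6$. The linear term is about $-100$~MeV and the recoil term about $+30$~MeV, against a leading value of $106$~MeV.

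The net correction has the sign of the deviation seen on the lattice, but is roughly three times too large. Higher orders must therefore be important. These estimates suggest that the rough success of Eq.~(\ref{eq:sw}) for charm rests on cancellations among large terms, and should not be read as evidence for a point-like diquark.

\section{Conclusion}

The hyperfine relations of DHDA symmetry are corrected at relative order $\Lambda/m$, one power earlier than had been argued. We have obtained this correction through $O(\alpha_s)$ for the ground state diquark and any isolated multiplet of the light degrees of freedom. One part arises because the diquark recoils with twice the mass of the anti-quark. The other arises because a light quark can probe the spin of one heavy quark and the color of the other, and it is linear in their separation. For the ground state baryons neither part introduces a parameter beyond those of heavy meson physics.

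We have not computed the $O(\alpha_s)$ correction to the linear term, which would fix the scale of its coupling, or the terms quadratic in the radius. Both are needed for precise numbers at physical masses. On the lattice, a determination of the $\Xi_{bb}$ splitting to about $2$~MeV would test our estimate. A calculation of the static spin-dependent potentials at short distance would test Eq.~(\ref{eq:bo}) without requiring that any physical quark be heavy.

\end{document}
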